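# Sharp nilpotency bounds for the homotopy automorphisms of a potential n-stage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a potential $n$-stage for an unstable coalgebra $C$, and let $G\subset\pi_0\mathrm{Aut}(X)$ act nilpotently on $C$ with length at most $c$. Stelzer proved that $B\mathrm{Aut}_G(X)$ is nilpotent, and that it is complete under two further hypotheses. We show that over $\mathbb Q$ the homotopy nilpotency class of $\mathrm{Aut}_G(X)$ is at most $(2c-1)n+c-1$, and that this is optimal for all $n$ and $c$. Over $\mathbb F_p$ we prove a polynomial bound in general and the optimal bound $n$ for marked stages. We also remove both completeness hypotheses over $\mathbb F_p$ and find the optimal bound for the exponent of $G$.

## 1. Introduction

Let $\mathbb F$ be a prime field, write $H_*=H_*(-;\mathbb F)$, and let $C\ne0$ be an unstable coalgebra. Biedermann, Raptis and Stelzer [BRS] study the realizations of $C$ through the moduli spaces $\mathcal M_n$ of *potential $n$-stages*. These are the cosimplicial spaces $X$ with

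$$\pi^0H_*X\cong C,\qquad \pi^{n+2}H_*X\cong C[n+1],\qquad \pi^sH_*X=0\ \text{ otherwise},$$

whose natural homotopy groups $\pi_s\mathrm{Map}_{\mathcal D}(X,K(\mathbb F,m))$ vanish for $s>n$. Here $\mathcal D$ is the ∞-category of the resolution model structure on cosimplicial spaces with respect to the spaces $K(\mathbb F,m)$ [Bo, BRS].

Write $\mathrm{Aut}(X)$ for the automorphism space in $\mathcal D$. For a subgroup $G\subset\pi_0\mathrm{Aut}(X)$, let $\mathrm{Aut}_G(X)$ be the corresponding union of components and let $\tilde G$ be the image of $G$ in $\mathrm{Aut}(C)$. Let $G_\sharp$ be the group of all classes inducing the identity on $C$. Thus $\mathrm{Aut}_{G_\sharp}(X)$ is the automorphism space of the *marked* stage. "Complete" means $H_*$-local.

### Previous results

Dror and Zabrodsky [DZ] proved nilpotency for unipotent groups of self-equivalences of finite complexes. Maruyama [Ma] and Møller [Mø] proved localization and completeness results. For $n$-stages, the best result I know is the following.

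**Theorem (Stelzer [St, Theorem 1.1]).** *If $G$ acts nilpotently on $C$, then $B\mathrm{Aut}_G(X)$ is nilpotent. It is complete if, in addition, $G\supset G_\sharp$ and $\tilde G$ is complete.*

This gives no bound on the nilpotency class. Balderrama and Pstrągowski [BP] have since constructed towers like that of [BRS] in much greater generality, but I know of no later improvement of Stelzer's theorem.

### New results

The *length* $\ell(M)$ of a $G$-module $M$ is the least $a$ with $I^aM=0$, where $I\subset\mathbb ZG$ is the augmentation ideal.

The *homotopy nilpotency class* $\operatorname{nil}A$ of a loop space $A$ is the supremum, over all spaces $T$, of the nilpotency class of the group $[T,A]$ [BG]. If $\operatorname{nil}A\le N$, then taking $T=S^k$ shows that $\pi_0A$ has class at most $N$ and acts on each $\pi_kA$ with length at most $N$. In particular $BA$ is nilpotent.

For $n\ge0$ and $c\ge1$ put

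$$N(n,c)=(2c-1)n+c-1.$$

In both theorems below, $X$ is a potential $n$-stage for $C$. No finiteness or connectivity is assumed unless stated.

**Theorem A.** *Suppose that $G$ acts on $C$ with $\ell(C)\le c$.*

1. *If $\mathbb F=\mathbb Q$, or if $c=1$, then $\operatorname{nil}\mathrm{Aut}_G(X)\le N(n,c)$.*
2. *For every $\mathbb F$, we have $\operatorname{nil}\mathrm{Aut}_G(X)\le c\,(n+3)\binom{n+4}{4}$.*
3. *For every $\mathbb F$, $n$ and $c$ there is an example, with $C$ finite-dimensional and simply connected, in which $G$ has class at least $N(n,c)$. Hence (1) is optimal.*

**Theorem B.**

1. *Let $\mathbb F=\mathbb F_p$ and $\ell(C)\le c$. Then $B\mathrm{Aut}_G(X)$ is complete. The exponent of $G$ divides $p^{\,n+\lceil\log_pc\rceil}$, and this is optimal for all $p,n,c$. The group $\pi_kB\mathrm{Aut}_G(X)$ is killed by $p^{\,n+2-k}$ for $2\le k\le n+1$ and vanishes for $k>n+1$.*
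2. *Let $\mathbb F=\mathbb F_p$ and $\dim C<\infty$. For an arbitrary subgroup $G$, the space $B\mathrm{Aut}_G(X)$ is complete if and only if $G$ acts nilpotently on $C$.*
3. *Let $\mathbb F=\mathbb Q$ and let $G$ act nilpotently on $C$. Then $B\mathrm{Aut}_G(X)$ is complete if and only if every element of $G$ has an $m$-th root in $G$ for every $m\ge1$.*

The main work is the rational bound (§3), the general bound (§4) and the examples (§5). The upper bound for $c=1$ follows quickly from the tower of [BRS], as do the completeness statements once nilpotency is known. We do not use Stelzer's theorem. I do not know whether $N(n,c)$ is an upper bound over $\mathbb F_p$ when $c\ge2$.

The shape of $N(n,c)$ parallels Stewart's sharp form [Sw] of Hall's nilpotency criterion. The description of stages as truncated functors follows the viewpoint of [BP]. The last step of §3 is an instance of arity truncation, as studied in [Ba].

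## 2. Preliminaries

Length does not increase under subquotients, products or additive functors, and it is subadditive in extensions. If $B$ is a biadditive functor of either variance, and $\ell(M)\le a$, $\ell(L)\le b$ with $a,b\ge1$, then

$$\ell(B(M,L))\le a+b-1.\tag{2.1}$$

This follows from $g\otimes g-1=(g-1)\otimes g+1\otimes(g-1)$.

By Kaloujnine's theorem (see [Ha, §1]), $\ell(C)\le c$ implies that $\tilde G$ has class at most $c-1$. In bounding $\operatorname{nil}A$ it suffices to consider connected spaces $T$.

**Lemma 2.1.** *Let $E'=E\times_ZB$ be a homotopy pullback of pointed spaces, where $B$ is a 1-type. Let $\Phi$ be the fibre of $B\to Z$, and let $T$ be connected. The kernel of $[T,\Omega E']\to[T,\Omega E]$, with the conjugation action of $[T,\Omega E']$, is an equivariant quotient of $[T,\Omega\Phi]$. The action on the latter is through $[T,\Omega B]=\pi_1B$.*

*Proof.* The fundamental group of the total space of a fibration acts on the fundamental group of the fibre. This action is natural for maps of fibrations and is compatible with conjugation. Apply this to the map from $\mathrm{Map}(T,E')\to\mathrm{Map}(T,E)$ to $\mathrm{Map}(T,B)\to\mathrm{Map}(T,Z)$. Both have fibre $\mathrm{Map}(T,\Phi)$. ∎

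### The tower

Let $\mathcal VC$ be the abelian category of coabelian unstable $C$-comodules. For $M\in\mathcal VC$, the André–Quillen space $\mathcal{AQ}^m(M)$ has homotopy groups $\pi_k=AQ^{m-k}_C(C;M)$. These are $\mathbb F$-vector spaces and vanish for $k>m$. Also $\Omega\mathcal{AQ}^{m+1}(M)\simeq\mathcal{AQ}^m(M)$.

We use the following results of [BRS, §7]. The component of $X$ in $\mathcal M_n$ is $B\mathrm{Aut}(X)$, and $\mathcal M_0\simeq B\mathrm{Aut}(C)$. For $i\ge1$ there is a homotopy pullback

$$\begin{array}{ccc}\mathcal M_i&\longrightarrow&BA_i\\ \downarrow&&\downarrow\\ \mathcal M_{i-1}&\longrightarrow&\mathcal{AQ}^{i+2}(C[i])_{hA_i}.\end{array}\tag{2.2}$$

Here $A_i$ is the automorphism group of the pair $(C,C[i])$, and the right-hand map is the zero section. On fundamental groups the top map is $g\mapsto(g_*,g_*[i])$. This is because the spiral exact sequence identifies $\pi^{i+1}H_*$ of an $(i-1)$-stage naturally with $(\pi^0H_*)[i]$; see also [St, Lemma 5.2].

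Let $\Gamma=[T,\mathrm{Aut}_G(X)]$ with $T$ connected, and let $\Gamma_i$ be the kernel of $\Gamma\to[T,\Omega\mathcal M_i]$. Lemma 2.1 gives:

**Corollary 2.2.** *We have $\Gamma/\Gamma_0=\tilde G$ and $\Gamma_n=1$. For $1\le i\le n$, the group $\Gamma_{i-1}/\Gamma_i$ is an equivariant subquotient of $[T,\mathcal{AQ}^i(C[i])]$, on which $\Gamma$ acts through the natural action of $\tilde G$.*

If $c=1$, then $\tilde G=1$ and this is a central series of length $n$. This proves Theorem A(1) for $c=1$.

### Stages as functors

Let $\mathcal S$ be the ∞-category of spaces. Let $\mathcal P\subset\mathcal S$ consist of the retracts of products of spaces $K(\mathbb F,m)$; it contains the underlying space of every simplicial $\mathbb F$-vector space. Functor categories are formed in a larger universe. We regard spaces as constant cosimplicial spaces.

For a cosimplicial space $X$, define $h_X:\mathcal P\to\mathcal S$ by

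$$h_X(K)=|\mathrm{Map}(X^\bullet,K)|.$$

**Lemma 2.3.** *We have $h_X(K)\simeq\mathrm{Map}_{\mathcal D}(X,K)$. For fibrant $Y$,*

$$\mathrm{Map}_{\mathcal D}(X,Y)\simeq\mathrm{Tot}\,h_X(Y^\bullet)\simeq\mathrm{Map}(h_Y,h_X).$$

*Thus $h$ is fully faithful on $\mathcal D^{op}$. For cofibrant $X$ we have $h_{\mathrm{sk}_{n+1}X}\simeq\tau_{\le n}h_X$.*

*Proof.* Take $X$ cofibrant and $K\in\mathcal P$ a Kan complex. Then $K$ is fibrant in the resolution model structure, and the external mapping space is the simplicial set $\mathrm{Hom}(X^\bullet,K)$ [BRS, §2]. The maps $K\to K^{\Delta^m}$ induce equivalences of these mapping spaces. Hence $\mathrm{Hom}(X^\bullet,K)\to\operatorname{diag}\mathrm{Map}(X^\bullet,K)$ is an equivalence.

If $Y$ is fibrant, its terms lie in $\mathcal P$ and its matching maps are injective fibrations in the sense of [Bo]. So $q\mapsto\mathrm{Hom}(X^\bullet,Y^q)$ is Reedy fibrant. Its totalization is the external mapping space from $X$ to $Y$. This gives the first displayed equivalence, and the Yoneda lemma gives the second.

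Finally, $\mathrm{Hom}((\mathrm{sk}_{n+1}X)^\bullet,K)$ is the $(n+1)$-coskeleton of the Kan complex $\mathrm{Hom}(X^\bullet,K)$. ∎

## 3. The sharp rational bound

In this section $\mathbb F=\mathbb Q$. Let $\mathcal E$ be the symmetric monoidal ∞-category of connective rational chain complexes. Let $\mathcal E_n$ be obtained from it by $n$-truncating all mapping spaces. We write $S_*$ for rational chains and regard $C$ as a complex with zero differential. Coalgebras in $\mathcal E_n$ are counital $E_\infty$-coalgebras.

### 3.1. Stages as truncated coalgebras

We use three standard facts.

* Lax symmetric monoidal functors to $\mathcal S$ are the commutative algebras for Day convolution. Their geometric realizations are computed pointwise. Those with corepresentable underlying functor form the opposite of the ∞-category of coalgebras. See [Gl] and [HA, §§2.2.6, 3.2.3, 4.8.1].
* A map $D\to V$ from a coalgebra exhibits $D$ as cofree if it exhibits $D$ as the limit $\prod_{r\ge0}(V^{\otimes r})^{h\Sigma_r}$, and this limit is preserved by tensoring with any object. This is dual to [HA, §3.1.3].
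* Forgetting units identifies commutative algebras with quasi-unital nonunital commutative algebras [HA, §5.4.4]. In particular it does not change automorphism spaces.

**Proposition 3.1.** *A potential $n$-stage $X$ determines a coalgebra $C_X$ in $\mathcal E_n$ whose homology coalgebra is $C$. There is an equivalence $\mathrm{Aut}(X)\simeq\mathrm{Aut}(C_X)$ of loop spaces, compatible with the actions on $C$.*

*Proof.* The functor $\Omega^\infty:\mathcal E\to\mathcal P$ is lax symmetric monoidal. So every functor $f:\mathcal P\to\mathcal S$ preserving finite products gives a lax symmetric monoidal functor $\rho f=f\circ\Omega^\infty$. The operation $\rho$ preserves geometric realizations.

*Step 1: the coalgebra.* The space $\rho h_X(V)$ underlies the connective spectrum

$$e(V)=|\tau_{\ge0}\mathrm{map}(S_*X^\bullet,V)|.$$

Taking connected covers termwise gives a cofibre sequence

$$\Sigma e(\Omega V)\to e(V)\to|\mathrm{Hom}(H_*X^\bullet,H_*V)|.$$

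The last term has $\pi_j=\mathrm{Hom}(\pi^jH_*X,H_*V)$, which vanishes for $1\le j\le n+1$. Therefore $\pi_0e(V)=\mathrm{Hom}(C,H_*V)$, and the canonical map $\pi_{j-1}e(\Omega V)\to\pi_je(V)$ is bijective for $1\le j\le n$.

The identity of $C$ gives a natural transformation $\mathrm{Map}_{\mathcal E}(C,-)\to\rho h_X$. It is bijective on $\pi_0$, and hence, by induction, on $\pi_j$ for $j\le n$. The functor $h_X$ preserves products by Lemma 2.3, so it is $n$-truncated by the definition of an $n$-stage. Thus

$$\rho h_X\simeq\mathrm{Map}_{\mathcal E_n}(C,-).$$

Lax symmetric monoidal functors with $n$-truncated values factor uniquely through $\mathcal E_n$. So $\rho h_X$ defines a coalgebra $C_X$ in $\mathcal E_n$.

In the same way, for a space $K$, the functor $\tau_{\le n}\rho h_K$ corresponds to the usual coalgebra $S_*K$. The map $h_{X^0}\to h_X$ gives a coalgebra map $C_X\to S_*X^0$ inducing the inclusion $C\subset H_*X^0$. Hence the homology coalgebra of $C_X$ is $C$.

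*Step 2: maps.* We claim that

$$\mathrm{Map}(f,h_X)\to\mathrm{Map}^{\mathrm{lax}}(\rho f,\rho h_X)\tag{3.1}$$

is an equivalence for $f=h_K$ with $K=\Omega^\infty V$. The source is $\mathrm{Map}_{\mathcal E_n}(C,V)$, and the target is $\mathrm{Map}_{\mathrm{coalg}}(C_X,S_*K)$. Composition with $S_*K\to V$ is a left inverse of (3.1). We show that it is an equivalence. Products of coalgebras are tensor products, so it suffices to treat two cases.

Suppose first that $H_0V=0$. The rational homology of Eilenberg–Mac Lane spaces gives

$$S_*K\simeq\prod_{r\ge0}(V^{\otimes r})^{h\Sigma_r}.$$

The product is finite in each degree, and rational $\Sigma_r$-invariants are natural direct summands. So this limit is preserved by tensoring with any connective complex. It remains a limit in $\mathcal E_n$, since truncating the mapping spaces commutes with products and with rational invariants. Thus $S_*K$ is cofree on $V$ in $\mathcal E_n$, as required.

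Suppose next that $V$ is concentrated in degree $0$. The functor $H_0$ on $\mathcal E_n$ is symmetric monoidal and left adjoint to the inclusion of vector spaces. So the coalgebra maps $C_X\to S_*K=\mathbb Q[V]$ are the ordinary coalgebra maps $C_0\to\mathbb Q[V]$. As a subcoalgebra of $H_0X^0$, the coalgebra $C_0$ has a basis of group-like elements. Such maps are therefore the functions from this basis to $V$, that is, the linear maps $C_0\to V$. This proves the claim.

The class of $f$ for which (3.1) is an equivalence is closed under retracts and geometric realizations. By fibrant replacement of $X$, it contains $h_X$. Lemma 2.3 completes the proof. ∎

### 3.2. A weight filtration

Let $\mathcal Q$ be a nonnegatively graded rational dg operad, with operations in arities $r\ge1$. Apply the lax symmetric monoidal functor

$$E\mapsto\langle E\rangle=Z_0(E\otimes\Omega_\bullet),$$

where $\Omega_\bullet$ denotes polynomial forms on simplices. This functor models $\Omega^\infty$, and it produces a simplicial operad $\langle\mathcal Q\rangle$.

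Let $\mathcal N(\mathcal Q)$ be the space of nonunital commutative algebras in the associated ∞-operad. Passing to the underlying object gives the usual fibre sequence (compare [Re])

$$\mathrm{Map}_{\mathrm{dgOp}}(C_\infty,\mathcal Q)\to\mathcal N(\mathcal Q)\to B\langle\mathcal Q(1)\rangle^\times.\tag{3.2}$$

Here $C_\infty$ is the minimal cofibrant model of the nonunital commutative operad. Its generators in arity $r\ge2$ form a $\Sigma_r$-module $U_r$ concentrated in degree $r-2$ [LV, §13.1].

Consider the graded operad with zero differential given by

$$\mathcal O(r)_j=\{\text{linear maps }C\to C^{\otimes r}\text{ of degree }j\}\quad(0\le j\le n),$$

and zero in other degrees. Then $\langle\mathcal O\rangle$ is the endomorphism operad of $C$ in $\mathcal E_n^{op}$. By Proposition 3.1, $B\mathrm{Aut}(X)$ is a component of $\mathcal N(\mathcal O)$.

**Proof of Theorem A(1) over $\mathbb Q$.** Filter $C$ by $F^uC=I^uC$, with $F^uC=C$ for $u\le0$. Give $C^{\otimes r}$ the tensor product filtration. It vanishes above level $r(c-1)$, and $G$ acts trivially on its associated graded. For $k\ge0$ define

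$$\mathcal O^k(r)_j=\{f\in\mathcal O(r)_j:\ f(F^uC)\subset F^{\,u+k-cj}(C^{\otimes r})\text{ for all }u\}.$$

This filtration has the following properties.

* **(i)** We have $\mathcal O^k\circ_i\mathcal O^l\subset\mathcal O^{k+l}$. So $\mathcal O^0$ is a suboperad, and each $\mathcal O^k$ is an ideal of it.
* **(ii)** Every operation of degree $j\ge1$ lies in $\mathcal O^1$, because $u+1-cj\le0$ whenever $F^uC\ne0$.
* **(iii)** The iterated comultiplications lie in $\mathcal O^0$, because they are $G$-equivariant. For $g\in G$ we have $g_*-1\in\mathcal O^1(1)$.
* **(iv)** We have $\mathcal O^k(r)_j=0$ if $k>r(c-1)+cj$.

By (ii), $\langle\mathcal O^0\rangle\subset\langle\mathcal O\rangle$ is an inclusion of components in every arity. By (iii), the algebra $C_X$ lifts to $\mathcal N(\mathcal O^0)$, and $\mathrm{Aut}_G(X)$ is a union of components of the loop space at this point.

Put $\mathcal Q_k=\mathcal O^0/\mathcal O^{k+1}$. For connected $T$, let $\Gamma=[T,\mathrm{Aut}_G(X)]$ and

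$$\Lambda_k=\ker\big(\Gamma\to[T,\Omega\mathcal N(\mathcal Q_k)]\big).$$

We show that the $\Lambda_k$ form a central series of length $N=N(n,c)$.

*First, $\Lambda_0=\Gamma$.* By (ii), $\mathcal Q_0$ is concentrated in degree $0$. So $\mathcal N(\mathcal Q_0)$ is a 1-type whose fundamental groups are subgroups of $\mathcal Q_0(1)^\times$. By (iii), $G$ maps trivially to this group.

*Second, $[\Gamma,\Lambda_{k-1}]\subset\Lambda_k$ for $k\ge1$.* Put $J=\mathcal O^k/\mathcal O^{k+1}$. By (i), this is a square-zero ideal of $\mathcal Q_k$ on which $\mathcal Q_k$ acts through $\mathcal Q_0$.

The cone $\mathcal Q_k\oplus J[1]$ of its inclusion is a dg operad quasi-isomorphic to $\mathcal Q_{k-1}$. It surjects onto the split square-zero extension $\mathcal Q_0\oplus J[1]$. The pullback of this surjection along the zero section is $\mathcal Q_k$. It follows that

$$\mathcal N(\mathcal Q_k)\simeq\mathcal N(\mathcal Q_{k-1})\times_{\mathcal N(\mathcal Q_0\oplus J[1])}\mathcal N(\mathcal Q_0).$$

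Indeed, both outer terms of (3.2) preserve this homotopy pullback. For the right-hand term, the pullback of classifying spaces is connected because the zero section is an isomorphism on $H_0$.

Since $\Gamma$ maps trivially to $\pi_1\mathcal N(\mathcal Q_0)$, Lemma 2.1 shows that it centralizes $\Lambda_{k-1}/\Lambda_k$.

*Third, $\Lambda_N=1$.* We have $N=(n+1)(c-1)+cn$. By (iv), the kernel $\mathcal O^{N+1}$ of $\mathcal O^0\to\mathcal Q_N$ therefore vanishes in arities $r\le n+1$. In particular the bases in (3.2) agree. So the fibres of $\mathcal N(\mathcal O^0)\to\mathcal N(\mathcal Q_N)$ are those of

$$\mathrm{Map}(C_\infty,\mathcal O^0)\to\mathrm{Map}(C_\infty,\mathcal Q_N).$$

Attach the generators of $C_\infty$ one arity at a time. This writes each fibre as the limit of a tower whose $r$-th layers are empty or have homotopy groups

$$\pi_i=\mathrm{Hom}_{\Sigma_r}\big(U_r,\mathcal O^{N+1}(r)_{r-2+i}\big).$$

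For $i\ge1$ this group is zero, since either $r\le n+1$ or $r-2+i>n$. The fibres are thus discrete. Hence $\Omega\mathcal N(\mathcal O^0)\to\Omega\mathcal N(\mathcal Q_N)$ is an inclusion of components, and $\Lambda_N=1$. ∎

## 4. A polynomial bound in every characteristic

André–Quillen cohomology is not additive in $C$, so nilpotency of an action on $C$ does not pass to it formally. We move to a stable range, where it is built from additive functors of boundedly many tensor factors.

**Proposition 4.1.** *Let $G$ act on $C$ and compatibly on $M\in\mathcal VC$, with $\ell(C),\ell(M)\le c$. Then*

$$\ell\big(AQ^s_C(C;M)\big)\le\binom{s+2}{2}\big(1+(s+3)(c-1)\big).$$

Let $\mathcal R_C$ be the pointed ∞-category of cosimplicial unstable coalgebras $D$ with maps $C\to D\to C$ composing to the identity. Call $D$ *$k$-connective* if $\pi^m(D/C)=0$ for $m<k$. For $L\in\mathcal VC$, let $K_C(L,m)\in\mathcal R_C$ be the trivial coextension of $C$ by $L$ placed in cochain degree $m$. By definition, $\mathcal{AQ}^t(M)=\mathrm{Map}_{C/}(K_C(M,t),C)$.

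Put $E^t(D)=[K_C(M,t),D]$, an abelian group. We use the following facts from [BRS, §§4–5], for $k\ge3$.

* **(a)** Cofibres in $\mathcal R_C$ are computed on the cosimplicial vector spaces $D/C$.
* **(b)** *Postnikov decomposition.* For $k$-connective $D$, the derived skeleta $P_mD=\mathrm{sk}_{m+1}D$ satisfy $P_{k-1}D\simeq C$ and $E^t(P_tD)\cong E^t(D)$. For $m\ge k$ there are natural cofibre sequences $P_{m-1}D\to P_mD\to K_C(\pi^mD,m)$.
* **(c)** *Homotopy excision.* Let $D'\to D\to D''$ be a cofibre sequence of $k$-connective objects. The map from $D'$ to the fibre of $D\to D''$ is an isomorphism on $\pi^m$ for $m\le2k-3$. Consequently $E^t(D')\to E^t(D)\to E^t(D'')$ is exact for $t\le2k-3$.

*Proof of Proposition 4.1.* Take $k=s+3$ and $t=k+s=2k-3$. Every construction below is natural for isomorphisms of $(C,M)$, and is therefore $G$-equivariant.

*Step 1: passage to the stable range.* Let $D=C^{S^k}$ be the cotensor with $S^k=\Delta^k/\partial\Delta^k$. Thus $D^q=C^{\otimes S^k_q}$; this is the coalgebra version of the higher Hochschild complex [Pi]. Tensor powers preserve weak equivalences, so $D$ is also the derived cotensor. The base point of $S^k$ makes $D$ an object of $\mathcal R_C$, and

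$$E^t(D)=\pi_k\mathcal{AQ}^t(M)=AQ^s_C(C;M).$$

*Step 2: $D$ is $k$-connective, and for $j\ge0$,*

$$\ell(\pi^{k+j}D)\le1+(j+2)(c-1).\tag{4.1}$$

For a finite pointed set $S$, let $F^r\subset C^{\otimes S}$ be the common kernel of the projections to $C^{\otimes S'}$, where $S'$ runs through the pointed subsets with fewer than $r$ non-base points. This is a finite filtration, natural in $S$. With $\bar C$ the kernel of the counit, $F^r/F^{r+1}$ has one summand $C\otimes\bar C^{\otimes r}$ for each set of $r$ non-base points.

Hence $\mathrm{gr}^0D=C$. For $r\ge1$, $\mathrm{gr}^rD$ is the complex of reduced $\Sigma_r$-equivariant cochains, with coefficients in $C\otimes\bar C^{\otimes r}$, on

$$(S^k)^{\wedge r}/(\text{fat diagonal}).$$

This space is the one-point compactification of the space of ordered configurations of $r$ points in $\mathbb R^k$. Its Fox–Neuwirth cells are freely permuted by $\Sigma_r$ and have dimension at least $k+r-1$ [GS]. So $\pi^m\mathrm{gr}^rD=0$ for $m<k+r-1$.

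It follows that $D$ is $k$-connective and that $\pi^{k+j}D$ injects into $\pi^{k+j}(D/F^{j+2})$. Each term of $D/F^{j+2}$ embeds in a product of tensor powers of $C$ with at most $j+2$ factors. Now (2.1) gives (4.1).

*Step 3: if $k\le m\le t$, and $L\in\mathcal VC$ has a compatible action with $\ell(L)\le a$, where $a\ge1$, then*

$$\ell\big(E^t(K_C(L,m))\big)\le\sum_{q=0}^{t-m}\big(a+(q+1)(c-1)\big).\tag{4.2}$$

The coaction gives an exact sequence $0\to L\to C\otimes L\to L'\to0$ in $\mathcal VC$, with $\ell(L')\le a+c-1$. By (a) and (c) we obtain an exact sequence

$$E^t(K_C(L',m+1))\to E^t(K_C(L,m))\to E^t(K_C(C\otimes L,m)).$$

We have $K_C(C\otimes L,m)=C\otimes K_{\mathbb F}(L,m)$. The functor $C\otimes-:\mathcal R_{\mathbb F}\to\mathcal R_C$ is right adjoint to pushout along $C\to\mathbb F$. So the last group is

$$[K_{\mathbb F}(M,t),K_{\mathbb F}(L,m)].$$

This is a functor of the underlying unstable modules $M$ and $L$. It preserves finite direct sums in $M$ by (a), and in $L$ by (c). It is therefore biadditive, and has length at most $a+c-1$ by (2.1). Since $E^t(K_C(-,t+1))=0$, descending induction on $m$ proves (4.2).

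*Step 4.* By (b) and (c), $E^t(D)$ is filtered by subquotients of the groups $E^t(K_C(\pi^{k+j}D,k+j))$ for $0\le j\le s$. By (4.1) and (4.2), its length is at most

$$\sum_{j+q\le s}\big(1+(j+q+3)(c-1)\big).$$

There are $\binom{s+2}{2}$ terms, each at most $1+(s+3)(c-1)$. ∎

**Proof of Theorem A(2).** Put $\lambda=1+(n+3)(c-1)$. The Postnikov tower of $\mathcal{AQ}^i(C[i])$ filters $[T,\mathcal{AQ}^i(C[i])]$ equivariantly by subquotients of

$$H^{i-s}\big(T;AQ^s_C(C;C[i])\big),\qquad 0\le s\le i.$$

For $i\le n$, Proposition 4.1 bounds its length by $\lambda\sum_{s\le i}\binom{s+2}{2}=\lambda\binom{i+3}{3}$. By Corollary 2.2, the class of $\Gamma$ is at most

$$(c-1)+\lambda\sum_{i=1}^n\binom{i+3}{3}\le\lambda\binom{n+4}{4}\le c\,(n+3)\binom{n+4}{4}.\qquad∎$$

## 5. Sharpness

For a space $Y$, the object $P_nY=\mathrm{sk}_{n+1}(Y\times\Delta^\bullet)$ is a potential $n$-stage for $H_*Y$ [BRS, §7]. It is functorial in $Y$. For a space $Z$, let $Z\to Z^\bullet$ be a fibrant replacement in the resolution model structure.

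**Lemma 5.1.** *If $u,v:S\to Z$ satisfy $P_nu\simeq P_nv$ in $\mathcal D$, then they agree in $[S,\mathrm{Tot}_nZ^\bullet]$.*

*Proof.* By Lemma 2.3, they determine the same component of

$$\mathrm{Map}_{\mathcal D}(P_nS,Z^\bullet)\simeq\mathrm{Tot}\,\tau_{\le n}\mathrm{Map}(S,Z^\bullet).$$

Restrict to $\mathrm{Tot}_n$. Termwise $n$-truncation does not change $\pi_0\mathrm{Tot}_n$, because $\mathrm{sk}_n\Delta^\bullet$ has cells only in dimensions at most $n$. ∎

**Lemma 5.2.** *Let $Z$ be a wedge of $n+1$ copies of $S^3$. Let $w\in\pi_{2n+3}Z$ be an iterated Whitehead product in which each sphere occurs exactly once. Then $w$ has nonzero image in $\pi_{2n+3}\mathrm{Tot}_nZ^\bullet$.*

*Proof.* Use the cosimplicial cobar construction $a\mapsto Z^{\times a}$ for $\Omega Z$, and reduced $\mathbb F$-chains $\tilde S_*$. Form the normalized product total complexes

$$W_0=\mathrm{Tot}_a\,\tilde S_*(Z^{\times a}),\qquad W=\mathrm{Tot}_{a,b}\,\tilde S_*\big((Z^b)^{\times a}\big).$$

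Filter them decreasingly by $a$ and by $a+b$ respectively. Since $\pi^*H_*Z^\bullet=H_*Z$, the Künneth theorem shows that $W_0\to W$ induces an isomorphism of spectral sequences from $E_2$ on.

The first spectral sequence is the Eilenberg–Moore spectral sequence converging to $\tilde H_*\Omega Z$. Its $a$-th column is $(\tilde H_*Z)^{\otimes a}$, which lies in total degree $2a$, so it collapses.

By Samelson's formula, the Hurewicz image of the adjoint of $w$ is, up to sign, an iterated commutator of distinct generators of the tensor algebra $H_*\Omega Z$. It is nonzero of degree $2n+2$, so it is detected in column $n+1$. The same holds for its image in $H_*W$. This image therefore has no representative in filtration $n+2$.

Suppose that $w$ vanished in $\mathrm{Tot}_nZ^\bullet$. Then its Hurewicz image in $\mathrm{Tot}_b\,\tilde S_*(\Omega Z^b)$ would have a representative supported in $b\ge n+1$, and so would its image in $W$. The column $a=0$ of $W$ is zero. That representative would thus have filtration at least $n+2$, a contradiction. ∎

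**Proof of Theorem A(3).** We may assume that $N=N(n,c)\ge1$.

Take a rooted binary tree with $n+1$ leaves. It has $2n+1$ edges, counting the root edge. Let $d(e)$ be the number of leaves descending from the edge $e$. Let $Y$ be the wedge of spheres

$$x_{e,1},\dots,x_{e,c}\quad\text{of dimension }2d(e)+1,$$

over all edges $e$. We use the same symbols for their classes in $\pi_*Y$.

If $x$ is one of these spheres and $\beta$ is a homotopy class of the same dimension in the wedge of the others, let $\sigma(x,\beta)$ be the self-equivalence that sends $x$ to $x+\beta$ and fixes the other spheres. Consider the substitutions

* $\sigma(x_{e,u},\,x_{e,u+1})$ for $u<c$;
* $\sigma(x_{e,c},\,[x_{e',1},x_{e'',1}])$ whenever $e$ branches into $e'$ and $e''$.

Each sphere is moved by exactly one of these, except for the $n+1$ *terminal* spheres $x_{e,c}$ with $e$ a leaf edge. So there are $(2n+1)c-(n+1)=N$ substitutions. List them as $g_1,\dots,g_N$, from the root towards the leaves, with $u$ increasing along each edge.

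Let $G\subset\pi_0\mathrm{Aut}(P_nY)$ be the group they generate. On homology each $g_i-1$ raises the index $u$, since Whitehead products have zero Hurewicz image. Hence $\ell(H_*Y)\le c$.

Put $z=x_{\mathrm{root},1}$, so that $g_1=\sigma(z,\beta_1)$. For $i\ge2$, the map $g_i$ fixes $z$ and preserves the wedge of the other spheres. Therefore

$$g_i\,\sigma(z,\beta)\,g_i^{-1}\,\sigma(z,\beta)^{-1}=\sigma(z,\,g_{i*}\beta-\beta).$$

Suppose $g_i=\sigma(x,\beta_i)$ and $\beta$ is an iterated Whitehead product containing $x$ exactly once. Then $g_{i*}\beta-\beta$ is obtained from $\beta$ by replacing $x$ with $\beta_i$. By induction,

$$\gamma=[g_N,[\dots,[g_2,g_1]\dots]]=\sigma(z,w),$$

where $w$ is the Whitehead product of the terminal spheres, bracketed according to the tree.

Let $q:Y\to Z$ be the projection onto the wedge of the terminal spheres. Then $q\gamma z=w$ and $qz=0$. By Lemmas 5.1 and 5.2, $P_n\gamma\ne1$. So $G$ has a nontrivial commutator of weight $N$, and its class is at least $N$. ∎

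## 6. Completeness and exponents

**Proof of Theorem B(1).** By (2.2), every nonempty fibre of $\mathcal M_i\to\mathcal M_{i-1}$ has $\pi_k=AQ^{i+1-k}_C(C;C[i])$. This is an $\mathbb F_p$-vector space, and it is zero unless $i\ge k-1$. The long exact sequences give the assertions about $\pi_k$ for $k\ge2$. They also show that $G_\sharp$ has exponent dividing $p^n$.

Put $e=\lceil\log_pc\rceil$. For $g\in\tilde G$ we have $g^{p^e}-1=(g-1)^{p^e}=0$ on $C$. So the exponent of $G$ divides $p^{n+e}$.

By Theorem A(2), $B\mathrm{Aut}_G(X)$ is nilpotent. It has finitely many nonzero homotopy groups, each of finite $p$-power exponent. Its Postnikov tower therefore refines to a finite tower of principal fibrations with fibres $K(V,m)$, where $V$ is an $\mathbb F_p$-vector space. Eilenberg–Mac Lane spaces of this kind are local, and local spaces are closed under homotopy limits. So $B\mathrm{Aut}_G(X)$ is complete.

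For optimality, let integer matrices act on a wedge $Y$ of copies of $S^m$, with $m$ large. Suppose a matrix acts as the identity on $P_nY$. By Lemma 5.1, each off-diagonal entry, viewed in $\pi_mS^m$, has Adams filtration at least $n+1$. The Adams filtration of $\pi_mS^m=\mathbb Z$ is the $p$-adic filtration [BK2]. So each such entry is divisible by $p^{n+1}$.

For $c\ge2$, take the unipotent Jordan block of size $c$. Since $p^{e-1}\le c-1$, its $p^{n+e-1}$-th power has the off-diagonal entry $\binom{p^{n+e-1}}{p^{e-1}}$, whose $p$-adic valuation is $n$. Its order on $P_nY$ is thus exactly $p^{n+e}$. For $c=1$, the matrix $\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ has order exactly $p^n$ on $P_nY$ by the same argument. ∎

**Proof of Theorem B(2).** One direction is (1). Conversely, suppose $G$ does not act nilpotently on $C$. Then the finite group $\tilde G$ is not a $p$-group. Since $G_\sharp$ has finite exponent, $G$ is a torsion group, and it contains an element of prime order $q\ne p$. This gives an essential map from the $\mathbb F_p$-acyclic space $B\mathbb Z/q$ to $B\mathrm{Aut}_G(X)$. The latter is therefore not local. ∎

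**Proof of Theorem B(3).** By (2.2), induction on $i$ and the five lemma, the groups $\pi_k\mathcal M_i$ are uniquely divisible for $k\ge2$. The kernel of $\pi_1\mathcal M_i\to\pi_1\mathcal M_{i-1}$ is the cokernel of

$$\pi_2\mathcal M_{i-1}\to AQ^i_C(C;C[i]),$$

so it is a rational vector space. The unipotent group $\tilde G$ is torsion-free. Hence $G$ is torsion-free.

By Theorem A, $G$ is nilpotent, so roots in $G$ are unique when they exist. A nilpotent space is $\mathbb Q$-local exactly when all its homotopy groups are uniquely divisible [BK1, Ch. V]. The only remaining condition is the existence of roots in $G$. ∎
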